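\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}

\title{The Probability That a Huffman Code\\ Is Competitively Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary prefix code is competitively optimal if no other prefix code is more likely to produce a shorter codeword than a longer one. Cover showed that every dyadic source has such a code. Let $P_n$ be the probability that one exists for a source obtained by normalizing $n$ independent copies of a positive random variable $X$. Congero and Zeger proved that $P_n\to0$ if $X$ has a density that is positive near zero, and asked for the rate of convergence. We prove that $P_n\to0$ if and only if $X$ is not constant, and that then $P_n=O(n^{-1/2})$, which is best possible. We also prove:
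(i) $\limsup P_n^{1/n}$ is the largest probability that $X$ lies in a set of the form $\{2^j\lambda:j\in\Z\}$;
(ii) If $X$ has a sufficiently regular density $f$, then $\limsup nP_n^{1/n}=2e\sup_\lambda\lambda\sum_{j\ge0}f(2^j\lambda)$; and
(iii) For sources drawn uniformly from the simplex, an explicit formula gives $P_n$ up to a factor $1+o(1)$. In this case $P_n=(c_n/n)^n$, where $c_n$ is asymptotically periodic in $\log_2n$ and oscillates between about $2.85$ and $3.10$.
\end{abstract}

\section{Introduction}

Suppose two players each design a prefix code for the same source, one symbol is drawn, and the player with the shorter codeword wins. A Huffman code minimizes the average length, but against a well-chosen opponent it may lose this game more often than it wins. A code with no such opponent is called competitively optimal. Equivalently, it is a strategy for the game of twenty questions that no other strategy is favored to beat.

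Cover~\cite{Cover} proved that Huffman codes for dyadic sources are competitively optimal. Congero and Zeger~\cite{CZ} proved an asymptotic converse: for a broad class of random sources, the probability of competitive optimality tends to zero as the alphabet grows. In this paper we determine exactly which distributions admit such a converse, and how fast the probability decays.

The rest of this section fixes terminology, reviews earlier work, and lists our results. Theorems are proved where they are stated, and lemmas are proved in the Appendix.

\subsection{Terminology}

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. For $x\in\R^n$ and $A\subseteq[n]$, write $x(A)=\sum_{i\in A}x_i$. We identify a vector $x\in(0,\infty)^n$ with the \textit{source} that gives symbol $i$ probability $x_i/x([n])$. The source is \textit{dyadic} if all of these probabilities are integer powers of $2$.

All codes are binary. By the Kraft inequality and its converse, positive integers $l_1,\dots,l_n$ are the codeword lengths of a prefix code exactly when $\sum_i2^{-l_i}\le1$. The code is \textit{complete} if equality holds. If a code is shorter than a second code on the set $U$ of symbols and longer on the set $V$, with ties elsewhere, then its \textit{competitive advantage} over the second code is $(x(U)-x(V))/x([n])$. A prefix code is \textit{competitively optimal} if no prefix code has a positive competitive advantage over it.

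The \textit{profile} of a complete code with maximum length $L$ is the vector $w$ of \textit{weights} $w_i=2^{L-l_i}$. Thus the profiles are the vectors $w\in\{1,2,4,\dots\}^n$ that have smallest entry $1$ and whose \textit{total}
\begin{align*}
W=w([n])
\end{align*}
is a power of $2$. The symbols of a given weight form a \textit{row} of the code tree. We list the nonempty rows as $R_0,\dots,R_{r-1}$, with weights $1=u_0<\dots<u_{r-1}$. Note that $r\le\log_2W$, and that $|R_0|\ge2$ since $W$ is even.

Let $\mu$ be a probability distribution on $(0,\infty)$, let $X,X_1,X_2,\dots$ be independent with distribution $\mu$, and let $\mathbf X=(X_1,\dots,X_n)$. Define
\begin{align*}
P_n=P_n(\mu)=\Pr(\text{the source $\mathbf X$ has a competitively optimal prefix code}).
\end{align*}
If $\mu$ is exponential, then the normalized source is uniform on the probability simplex, and is called a \textit{flat Dirichlet} source. We write $a_n\sim b_n$ if $a_n/b_n\to1$. Implied constants may depend on $\mu$ and on fixed parameters, but not on $n$.

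\subsection{Prior results}

The starting point is the following result from 1991.

\begin{theorem}[Cover {\cite[Theorem 2]{Cover}}]\label{thm:Cover}
Every Huffman code for a dyadic source is competitively optimal.
\end{theorem}

In 1992, Feder~\cite{Feder} extended this to all sources when the opponent is charged one extra bit. In 1995, Yamamoto and Itoh~\cite{YI} gave a sufficient condition for a source to have no competitively optimal code, and proved that a competitively optimal code always minimizes average length. Such a code has the same lengths as some Huffman code (Manickam~\cite{Manickam}). So $P_n$ is also the probability that some Huffman code is competitively optimal. If $\mu$ has a density, then the Huffman lengths are almost surely unique.

In 2023, Congero and Zeger obtained the following converse.

\begin{theorem}[Congero and Zeger {\cite[Theorem 2.5 and Corollary 2.7]{CZ}}]\label{thm:CZ}
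If $\mu$ has a density that is positive on some interval $(0,t_0)$, then $P_n\to0$.
\end{theorem}

Their proof needs only that each of $24$ fixed intervals contains a sample, so it implicitly gives $P_n=O(c^n)$ for some $c<1$. For flat Dirichlet sources they also showed $P_4=2/3$ and estimated upper bounds on $P_n$ by simulation for $n\le34$. They posed the rate of convergence as an open question~\cite[Section 9]{CZ}. We know of no later progress on it.

\subsection{Summary of contributions}

We prove the following results.
\begin{enumerate}
\item[(1)] The hypothesis of Theorem~\ref{thm:CZ} can be replaced by the necessary condition that $\mu$ is not a point mass. In this generality the optimal rate is $n^{-1/2}$. We also evaluate $\limsup P_n^{1/n}$ for every $\mu$ (Theorem~\ref{thm:general}).
\item[(2)] If $\ln X$ has a bounded density and a finite mean, then $P_n\le(C/n)^n$. If the density of $\ln X$ is also uniformly continuous, we find the asymptotically best constant $C$. Under the hypothesis of Theorem~\ref{thm:CZ}, $P_n\ge(c/n)^n$ (Theorem~\ref{thm:density}).
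\item[(3)] For flat Dirichlet sources we determine $P_n$ up to a factor $1+o(1)$ (Theorem~\ref{thm:flat}). The sequence $nP_n^{1/n}$ has no limit (Corollary~\ref{cor:flat}).
\end{enumerate}

Like~\cite{CZ}, we compare the Kraft sums of two sets of symbols with their probabilities. The proof of Theorem~\ref{thm:CZ} applies this comparison to three symbols. We apply it to nearly all of the symbols at once. This shows that the deviations of the probabilities from the medians of their rows, summed over the whole tree, are essentially bounded by the smallest single probability.

\section{Asymptotic converse for arbitrary distributions}

For a profile $w$, let $\Cone_w$ be the cone of all $x\in(0,\infty)^n$ such that
\begin{align}
w(U)<w(V)\quad\Longrightarrow\quad x(U)\le x(V)\qquad\text{for all }U,V\subseteq[n].\label{eq:cone}
\end{align}
Common elements of $U$ and $V$ cancel. So it is equivalent to require $\varepsilon\cdot x\le0$ for all $\varepsilon\in\{-1,0,1\}^n$ with $\varepsilon\cdot w<0$.

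The first lemma describes competitive optimality by these cones. For Huffman codes, its two directions are Lemmas 2.3 and 5.2 of~\cite{CZ}, and we use the same arguments.

\begin{lemma}\label{lem:criterion}
A prefix code is competitively optimal for $x$ if and only if it is complete and its profile $w$ satisfies $x\in\Cone_w$. If $w\ne w'$, then $\Cone_w\cap\Cone_{w'}$ has Lebesgue measure zero.
\end{lemma}

Given $x\in\Cone_w$, let $i_*$ be a symbol of $R_0$ with the smallest entry, and put $x_*=x_{i_*}$ and $R_a'=R_a\setminus\{i_*\}$. The \textit{median} $m_a$ of row $a$ is the $\lceil|R_a'|/2\rceil$-th smallest of the entries $x_i$ with $i\in R_a'$. The next lemma shows that the entries grow geometrically from row to row, and are nearly constant within rows.

\begin{lemma}\label{lem:rows}
Let $x\in\Cone_w$.
\begin{enumerate}
\item[(a)] If $i\in R_a$, $j\in R_b$, and $a<b$, then $x_j\ge2^{\lfloor(b-a)/2\rfloor}x_i$. In particular, $x_*$ is the smallest entry of $x$, each interval $[t,2t)$ contains entries from at most two rows, and $\sum_ax_*/m_a\le4$.
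\item[(b)] $\sum_a\sum_{i\in R_a'}|x_i-m_a|\le x_*$.
\item[(c)] $\sum_a\sum_{i\in R_a'}|\ln(x_i/m_a)|\le1$, and $\frac12\le x_i/m_a\le2$ for all $i\in R_a'$.
\end{enumerate}
\end{lemma}

Rows with many symbols also have medians nearly proportional to their weights.

\begin{lemma}\label{lem:align}
For every compact interval $I\subset(0,\infty)$ and every $\delta>0$, there is an integer $N=N(I,\delta)$ with the following property. Given $x\in\Cone_w$, call row $a$ \emph{crowded} if $m_a\in I$ and $|R_a'|\ge N$. Then any two crowded rows $a$ and $b$ satisfy
\begin{align*}
|\ln(m_b/m_a)-\ln(u_b/u_a)|\le\delta.
\end{align*}
\end{lemma}

Our lower bounds use the following consequence of the local limit theorem.

\begin{lemma}\label{lem:hit}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ on a finite set of integer powers of $2$. There is a $c>0$ such that, for infinitely many $n$, the sum $\xi_1+\dots+\xi_n$ is a power of $2$ with probability at least $c/\sqrt n$.
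\end{lemma}

Our first main result assumes nothing about $\mu$.

\begin{theorem}\label{thm:general}
Let $\mu$ be any probability distribution on $(0,\infty)$, and let
\begin{align*}
\alpha=\max_{\lambda>0}\mu(\{2^j\lambda:j\in\Z\}).
\end{align*}
\begin{enumerate}
\item[(i)] $\limsup_{n\to\infty}P_n^{1/n}=\alpha$.
\item[(ii)] $P_n\to0$ if and only if $\mu$ is not a point mass, and in that case $P_n=O(n^{-1/2})$.
\item[(iii)] If $\mu$ is supported on finitely many powers of $2$, then $\limsup_{n\to\infty}\sqrt n\,P_n>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu$ be the distribution of $\ln X$ on the circle $\R/(\ln2)\Z$. Then $\alpha$ is the largest mass that $\nu$ gives to a point, so the maximum is attained.

\textbf{Lower bounds.}
Let $F$ be a finite subset of some $\{2^j\lambda:j\in\Z\}$, with $\mu(F)>0$. Condition on $X_1,\dots,X_n\in F$. The source is dyadic whenever $\sum_iX_i/\lambda$ is a power of $2$. So Theorem~\ref{thm:Cover} and Lemma~\ref{lem:hit} give $P_n\ge c\,\mu(F)^n/\sqrt n$ for infinitely many $n$. This proves (iii) and the lower bound in (i). If $\mu$ is a point mass, then $P_n=1$ whenever $n$ is a power of $2$.

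\textbf{Upper bound in (i).}
Fix $\eta>0$. By compactness there is a $\delta>0$ such that every closed arc of length $6\delta$ has $\nu$-measure at most $\alpha+\eta$. Choose $I_0=[t_1,t_2]\subset(0,\infty)$ with $\mu(I_0)\ge1-\eta$, and apply Lemma~\ref{lem:align} with $I=[t_1/2,2t_2]$.

Let $x\in\Cone_w$. Discard $i_*$, the symbols $i\in R_a'$ with $|\ln(x_i/m_a)|>\delta$, and all rows that have median in $I$ but are not crowded. By Lemma~\ref{lem:rows}(a) and (c), this discards at most $N'$ symbols, where $N'$ depends only on $I$ and $\delta$. By Lemma~\ref{lem:rows}(c), each remaining entry in $I_0$ lies in a crowded row. By Lemma~\ref{lem:align}, the logarithms of all these entries lie within $2\delta$ of a single point of the circle. Hence they lie within $3\delta$ of a single point of a fixed finite $\delta$-net.

Thus there are finitely many sets, each of $\mu$-measure at most $\alpha+2\eta$, such that all but $N'$ entries of $x$ lie in one of them. Therefore
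\begin{align*}
P_n=O\big(n^{N'}(\alpha+2\eta)^{n-N'}\big),
\end{align*}
and (i) follows by letting $\eta\to0$.

\textbf{Upper bound in (ii).}
By (i) we may assume $\alpha=1$. After rescaling, $\mu$ is supported on the integer powers of $2$ and has atoms at $1$ and at some $z\ge2$. Let $\beta=\mu(\{1\})$, and let $T$ be the power of $2$ with $\beta n/16<T\le\beta n/8$. Take $n$ so large that $T>\max(z,4)$. Except with exponentially small probability, at least $\beta n/2$ entries of $\mathbf X$ equal $1$.

Suppose $x\in\Cone_w$ has that many entries equal to $1$, and all of its entries are powers of $2$. By Lemma~\ref{lem:rows}(a), some row $a$ contains at least $2T$ entries equal to $1$. Put $y=w/u_a$, so that $x_i=y_i=1$ for these symbols. Let $A$ be a nonempty set with $y(A)\le T$. Using \eqref{eq:cone} to compare $A$ with $\lceil y(A)\rceil-1$ of these symbols, and with $\lfloor y(A)\rfloor+1$ of them, gives
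\begin{align}
|x(A)-y(A)|\le1.\label{eq:coins}
\end{align}
Both $x_i$ and $y_i$ are powers of $2$. So \eqref{eq:coins} shows that $x_i=y_i$ if $4\le y_i\le T$, and that $x_i\le3$ if $y_i\le2$. If $y_i>T$, then comparison with $T$ of the same symbols gives $x_i\ge T$. Hence
\begin{align*}
J:=\{i:x_i<T\}=\{i:y_i<T\}.
\end{align*}
Now $y([n])$ is a power of $2$ that is at least $2T$, and $T$ divides $y_i$ for all $i\notin J$. So $T$ divides $y(J)$. The symbols with $y_i\le2$ can be split into at most $C=\lceil32/\beta\rceil$ sets of size at most $T/2$, and \eqref{eq:coins} applies to each. Therefore $|x(J)-y(J)|\le C$.

It remains to bound the probability that $\Sigma=\sum_{i:X_i<T}X_i$ is within $C$ of a multiple of $T$. Condition on the set of $i$ with $X_i\in\{1,z\}$, which we may assume has size at least $\beta n/2$, and on all other entries. Then $\Sigma$ is a constant plus $(z-1)K$, where $K$ is binomial with at least $\beta n/2$ trials and a fixed success probability in $(0,1)$. The possible values of $\Sigma$ are at least $1$ apart and lie in an interval of length $zn=O(T)$. So only $O(1)$ values of $K$ put $\Sigma$ within $C$ of a multiple of $T$. Each has probability $O(n^{-1/2})$.
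\end{proof}

The lower bounds above come from dyadic sources. So Theorem~\ref{thm:general} also holds for the probability that one particular Huffman code is competitively optimal, however ties are broken.

\section{Rate of convergence for distributions with a density}

If $\mu$ has no atoms, then Theorem~\ref{thm:general} shows that $P_n$ decays faster than every exponential. In this section we show that for most commonly used densities the correct scale is $n^{-n}$.

The next lemma is a stable form of Theorem~\ref{thm:Cover}.

\begin{lemma}\label{lem:ball}
Suppose the sum of the entries of $v\in\{1,2,4,\dots\}^n$ is a power of $2$, and $\|x-\lambda v\|_1<\lambda$ for some $\lambda>0$. Then $x\in\Cone_w$ for the profile $w=v/\min_iv_i$.
\end{lemma}

\begin{theorem}\label{thm:density}
Suppose $X$ has a density $f$, and let $\varphi(y)=e^yf(e^y)$ be the density of $\ln X$.
\begin{enumerate}
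\item[(i)] If $\varphi$ is bounded and $E|\ln X|<\infty$, then $P_n\le(C/n)^n$ for some $C$ and all $n$.
\item[(ii)] If $\varphi$ is uniformly continuous and $E|\ln X|<\infty$, then
\begin{align*}
\limsup_{n\to\infty}nP_n^{1/n}=2e\Lambda,\qquad\text{where}\quad\Lambda=\sup_{\lambda>0}\ \lambda\sum_{j\ge0}f(2^j\lambda).
\end{align*}
\item[(iii)] If $f$ is positive on some interval $(0,t_0)$, then $P_n\ge(c/n)^n$ for some $c>0$ and all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Lower bounds.}
There is a power of $2$ in $[n,2n)$, and it is the sum of the entries of some $v\in\{1,2\}^n$. So for every $\lambda>0$, Lemma~\ref{lem:ball} gives
\begin{align}
P_n^{1/n}\ge\min_{u\in\{1,2\}}\mu\big((u\lambda,\ u\lambda+\lambda/n)\big).\label{eq:boxes}
\end{align}
Part (iii) follows by choosing $\lambda<t_0/2$ such that $\lambda$ and $2\lambda$ are Lebesgue points of $f$.

For the lower bound in (ii), fix $\lambda>0$, $\eta\in(0,1)$, and a nonempty finite set $F\subset\{1,2,4,\dots\}$ with $f(\lambda u)>0$ for all $u\in F$. Choose $\delta\in(0,\lambda/2)$ so that $f(t)\ge(1-\eta)f(\lambda u)$ whenever $u\in F$ and $|t-\lambda u|\le\delta$. For each $v\in F^n$ whose sum is a power of $2$, consider the set
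\begin{align*}
\{x:\|x-\lambda v\|_1<\lambda,\ \|x-\lambda v\|_\infty\le\delta\}.
\end{align*}
These sets are disjoint, and each has volume at least $(1-n(1-\delta/\lambda)^n)(2\lambda)^n/n!$. So for infinitely many $n$,
\begin{align}
P_n&\ge\frac{(2\lambda(1-\eta))^n}{2\cdot n!}\sum_v\prod_{i=1}^nf(\lambda v_i)\label{eq:low1}\\
&\ge\frac{(2\lambda(1-\eta))^n}{2\cdot n!}\cdot\frac{c}{\sqrt n}\Big(\sum_{u\in F}f(\lambda u)\Big)^n,\label{eq:low2}
\end{align}
where \eqref{eq:low1} follows from Lemma~\ref{lem:ball}; and \eqref{eq:low2} follows from Lemma~\ref{lem:hit}, with $\Pr(\xi_1=u)$ proportional to $f(\lambda u)$. Stirling's formula now gives $\limsup nP_n^{1/n}\ge2e\Lambda$.

\textbf{Upper bounds: choice of parameters.}
We treat (i) and (ii) together. A uniformly continuous density is bounded and vanishes at infinity, so $B=\sup\varphi$ is finite in both cases. Note that $\Lambda=\sup_\lambda\sum_{j\ge0}2^{-j}\varphi(\ln(2^j\lambda))\in(0,2B]$.

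Fix $\eta>0$, let $g(t)=1+|\log_2t|$, and choose a compact interval $I\subset(0,\infty)$ with $E[g(X);X\notin I]\le\eta$. In case (i), let $\delta=1$ and $b=16B$. In case (ii), enlarge $I$ so that $\varphi(\ln t)\le\eta$ for $t\notin I$, and let $b=2\Lambda+11\eta$. In that case also choose $\delta>0$ with $e^\delta(\Lambda+2\omega(\delta))\le\Lambda+\eta$, where $\omega$ is the modulus of continuity of $\varphi$.

Let $x\in\Cone_w$. Call a row \textit{active} if it is crowded, in the sense of Lemma~\ref{lem:align}, or if its median is outside $I$. In each $R_a'$ select one symbol with entry $m_a$, and divide the symbols into three types.
\begin{itemize}
\item Type 1: the symbol $i_*$, the selected symbols of crowded rows, and all symbols of inactive rows. By Lemma~\ref{lem:rows}(a) there are $O(1)$ of these.
\item Type 2: the selected symbols of the rows whose medians are outside $I$. Let $k$ be their number.
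\item Type 3: all other symbols. Each lies in an active row.
\end{itemize}

\textbf{Upper bounds: constraints on the entries.}
By Lemma~\ref{lem:rows}(a), for each $s\ge1$ at most $4s$ medians satisfy $g(m_a)\le s$. Therefore
\begin{align}
\prod_{i\text{ of type 2}}g(x_i)\mathbf 1\{x_i\notin I\}\ge\frac{k!}{4^k}.\label{eq:type2}
\end{align}
Let $\psi(t)=\min_a|t-m_a|/x_*$, where the minimum is over the active rows (and is $\infty$ if there are none). By Lemma~\ref{lem:rows}, the entries of type 3 satisfy
\begin{align}
x_i\ge x_*\qquad\text{and}\qquad\sum_{i\text{ of type 3}}\psi(x_i)\le1.\label{eq:type3}
\end{align}
We claim that for all large $n$, uniformly in $x$ and $w$,
\begin{align}
\int_{\{t\ge x_*,\ \psi(t)\le1\}}e^{-n\psi(t)}f(t)\,dt\le\frac bn.\label{eq:laplace}
\end{align}
If $t\ge x_*$ and $|t-m_a|\le x_*$, then $t\ge m_a/2$. So the substitution $t=m_a+x_*s/n$ bounds the integral in \eqref{eq:laplace} by
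\begin{align}
\frac1n\sum_{a\text{ active}}\frac{x_*}{m_a}\int_{\{t\ge m_a/2\}}\frac{m_a}t\,\varphi(\ln t)\,e^{-|s|}\,ds.\label{eq:subst}
\end{align}
Each integrand is at most $2Be^{-|s|}$, and $\sum_ax_*/m_a\le4$. This proves the claim in case (i).

In case (ii), since $|t/m_a-1|\le|s|/n$, each integral in \eqref{eq:subst} is at most $2\varphi(\ln m_a)+o(1)$, uniformly. Consider the sum of $(x_*/m_a)\varphi(\ln m_a)$ over the active rows. The rows with $m_a\notin I$ contribute at most $4\eta$. If there are crowded rows, let $\lambda\ge x_*$ be the median of the one with least weight. By Lemma~\ref{lem:align}, the crowded medians are within a factor $e^\delta$ of numbers $2^j\lambda$ with distinct $j\ge0$. So the crowded rows contribute at most $e^\delta(\Lambda+2\omega(\delta))\le\Lambda+\eta$. Thus \eqref{eq:subst} is at most $(2\Lambda+10\eta+o(1))/n$, which proves the claim.

\textbf{Upper bounds: summation.}
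Specify the type of every symbol, which symbol is $i_*$, and which symbols are selected from crowded rows. For a given $k$ this can be done in at most $n^{O(1)}\binom nk$ ways. Once it is done, $x_*$ and $\psi$ are determined by the entries of types 1 and 2. So \eqref{eq:type2} and \eqref{eq:laplace} are conditions on those entries only.

By Markov's inequality, $\mathbf X$ satisfies \eqref{eq:type2} with probability at most $(4\eta)^k/k!$. Given entries of types 1 and 2 that satisfy \eqref{eq:laplace}, the conditional probability of \eqref{eq:type3} is at most $e^n(b/n)^{n_3}$, where $n_3=n-k-O(1)$ is the number of symbols of type 3. This is because \eqref{eq:type3} implies $\prod_ie^{-n\psi(x_i)}\ge e^{-n}$. Therefore
\begin{align}
P_n&\le n^{O(1)}\sum_{k=0}^n\binom nk\frac{(4\eta)^k}{k!}\,e^n\Big(\frac bn\Big)^{n-k}\notag\\
&\le n^{O(1)}\Big(\frac{eb}n\Big)^n\exp\big(4n\sqrt{\eta/b}\big),\label{eq:upper}
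\end{align}
where \eqref{eq:upper} follows from $\binom nk\le n^k/k!$ and $\sum_ky^{2k}/(k!)^2\le e^{2y}$. This proves (i). Taking $n$th roots and then letting $\eta\to0$ proves (ii).
\end{proof}

The gamma, Weibull, and log-normal distributions satisfy all three hypotheses of Theorem~\ref{thm:density}. The uniform distribution on $(0,1)$ satisfies those of (i) and (iii). The following examples show that neither hypothesis in (i) can be dropped.

\begin{example}[Unbounded densities]
Let $\delta_n$ decrease to $0$ arbitrarily slowly. For $u\in\{1,2\}$ and each large $n$, spread mass $\delta_n-\delta_{n+1}$ uniformly on $(u+\frac1{n+1},u+\frac1n)$, and give the remaining mass an exponential density. By \eqref{eq:boxes}, $P_n\ge\delta_n^n$ for all large $n$. So under the hypothesis of Theorem~\ref{thm:CZ} alone, the conclusion $P_n^{1/n}\to0$ of Theorem~\ref{thm:general} cannot be improved.
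\end{example}

\begin{example}[Heavy tails]
If each entry of $x$ exceeds the sum of the preceding ones, then $x\in\Cone_w$ for $w=(1,1,2,\dots,2^{n-2})$. Indeed, if $U$ and $V$ are disjoint and $w(U)<w(V)$, then the largest symbol of $U\cup V$ is in $V$. Hence $P_n\ge n!\prod_{j=1}^n\mu([4^j,2\cdot4^j))$. For $\varphi(y)=\frac\gamma2(1+|y|)^{-1-\gamma}$ with $0<\gamma<1$, this gives $P_n\ge c^n(n!)^{-\gamma}$, so $nP_n^{1/n}\to\infty$.
\end{example}

\section{Exact asymptotics for flat Dirichlet sources}

Throughout this section, $X$ is exponential with mean one. By Lemma~\ref{lem:criterion},
\begin{align}
P_n=\sum_w\Pr(\mathbf X\in\Cone_w).\label{eq:sum}
\end{align}
Also, integrating $e^{-x([n])}$ along rays shows that every measurable cone $\Cone\subseteq(0,\infty)^n$ satisfies
\begin{align}
\Pr(\mathbf X\in\Cone)=n!\,\Vol\{x\in\Cone:x([n])\le1\}.\label{eq:volume}
\end{align}

For $\theta>0$, let
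\begin{align*}
G(\theta)=\sum_{j\ge0}e^{-\theta2^j},
\end{align*}
and consider the distribution that gives $2^j$ probability $e^{-\theta2^j}/G(\theta)$. Its mean decreases continuously and strictly from $\infty$ to $1$ as $\theta$ increases. For $t>1$, let $\theta(t)$ be the parameter for which the mean is $t$, and let $\sigma^2(t)$ be the corresponding variance. Define
\begin{align*}
\rho(t)=\frac2t\,\inf_{\theta>0}e^{\theta t}G(\theta),\qquad\qquad\kappa(t)=\frac1{2\pi}\sqrt{1+\frac{t^2}{\sigma^2(t)}}.
\end{align*}
For $t>1$ the infimum is attained at $\theta(t)$. The same formula gives $\rho(1)=2$. We need the following elementary facts.

\begin{lemma}\label{lem:rho}
The function $\rho$ is continuous on $[1,\infty)$. Moreover:
\begin{enumerate}
\item[(a)] $\rho(t)>2$ and $\sigma^2(t)\ge(t-1)(2-t)$ for $1<t\le2$;
\item[(b)] $\rho(2t)\le0.96\,\rho(t)$ for $t\ge2$;
\item[(c)] $\rho(t)\le2e(2+\log_2t)/t$ for $t\ge1$.
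\end{enumerate}
\end{lemma}

Using Lemma~\ref{lem:rows}(b) to bound the terms of \eqref{eq:sum} would lose an exponential factor, since $x_*$ can be nearly $2x([n])/W$. The next lemma avoids this loss. Let $D_a=\min_m\sum_{i\in R_a}|x_i-m|$.

\begin{lemma}\label{lem:rigid}
If $x\in\Cone_w$, then
\begin{align*}
\sum_{a:\,|R_a|\ge3}\Big(1-\frac2{|R_a|}\Big)D_a\le\frac{x([n])}W.
\end{align*}
\end{lemma}

This yields a bound that holds for every profile.

\begin{lemma}\label{lem:crude}
If the profile $w$ has $r$ rows, then $\Pr(\mathbf X\in\Cone_w)\le W^{7r}(2/W)^n$.
\end{lemma}

Call a vector in $\{1,2,4,\dots\}^n$ \textit{regular} if at least $n^{3/4}$ of its entries equal $1$ and none exceeds $n^{1/4}$. For a regular profile, the sources described in Lemma~\ref{lem:ball} make up almost all of the cone, and their probability can be computed.

\begin{lemma}\label{lem:sharp}
As $n\to\infty$, uniformly over regular profiles $w$,
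\begin{align*}
\Pr(\mathbf X\in\Cone_w)\sim\frac{\|w\|_2}{\sqrt{2\pi}}\Big(\frac2W\Big)^n.
\end{align*}
\end{lemma}

It remains to count profiles. The total number of length assignments of complete codes was studied by Krenn and Wagner~\cite{KW}. We need the number with a given small maximum length, and this comes from a standard estimate. Let $\V_W$ be the set of vectors in $\{1,2,4,\dots\}^n$ with sum $W=tn$. If $\xi_1,\dots,\xi_n$ are i.i.d.\ with the distribution above, for any parameter $\theta$, then $(\xi_1,\dots,\xi_n)$ takes each value in $\V_W$ with probability $(e^{\theta t}G(\theta))^{-n}$. Hence
\begin{align}
|\V_W|\Big(\frac2W\Big)^n\le\Big(\frac{\rho(t)}n\Big)^n\qquad\text{for all }t\ge1.\label{eq:count1}
\end{align}
For $\theta=\theta(t)$, the saddle-point estimate for large powers~\cite[Theorem VIII.8]{FS}, applied to $\sum_jz^{2^j-1}$, states that
\begin{align}
\Pr(\xi_1+\dots+\xi_n=W)=|\V_W|\Big(\frac2W\Big)^n\Big(\frac n{\rho(t)}\Big)^n\sim\frac1{\sqrt{2\pi n\sigma^2(t)}},\label{eq:count2}
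\end{align}
uniformly for $t$ in compact subsets of $(1,\infty)$.

We can now give the exact rate.

\begin{theorem}\label{thm:flat}
Let $t_n=2^{\lfloor\log_2n\rfloor+1}/n\in(1,2]$. As $n\to\infty$, the probability that a Huffman code for a flat Dirichlet source of size $n$ is competitively optimal satisfies
\begin{align*}
P_n\sim\frac{\kappa(t_n)\,\rho(t_n)^n+\kappa(2t_n)\,\rho(2t_n)^n}{n^n}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\Pi(t)$ be the contribution to \eqref{eq:sum} from the profiles with total $W=tn$. Here $t$ ranges over $t_n,2t_n,4t_n,\dots$, together with $t=1$ when $n$ is a power of $2$.

\textbf{Step 1: Large $t$.}
First consider profiles with at least $k=\lceil n/14\rceil$ rows. If $x$ lies in one of their cones, then by Lemma~\ref{lem:rows}(a) there are distinct symbols $i_0,\dots,i_{k-1}$ with $x_{i_a}\le2^{-\lfloor a/2\rfloor}x([n])$. By \eqref{eq:volume}, the union of all these cones has probability at most
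\begin{align*}
n^k\,n!\prod_{a=0}^{k-1}2^{-\lfloor a/2\rfloor}=e^{-\Omega(n^2)}.
\end{align*}
Every other profile has $r\le n/14$ and $r\le\log_2W$. So for large $n$,
\begin{align*}
W^{7r}=n^{7r}t^{7r}\le n^{7\log_2n}\,t^{7\log_2n}\,t^{n/2}\le(2t^{2/3})^n.
\end{align*}
By Lemma~\ref{lem:crude} and \eqref{eq:count1}, these profiles contribute at most $(2t^{2/3}\rho(t)/n)^n$ to $\Pi(t)$. By Lemma~\ref{lem:rho}(c), there is a constant $t^*\ge4$ such that $2t^{2/3}\rho(t)\le t^{-1/4}$ for $t>t^*$. Summing a geometric series gives
\begin{align}
\sum_{t>t^*}\Pi(t)=O(n^{-n}).\label{eq:step1}
\end{align}

\textbf{Step 2: Bounded $t$.}
If $t\le t^*$, then $W^{7r}\le W^{7\log_2W}=e^{O(\ln^2n)}$. So Lemma~\ref{lem:crude} and \eqref{eq:count1} give
\begin{align}
\Pi(t)\le e^{O(\ln^2n)}(\rho(t)/n)^n.\label{eq:step2}
\end{align}

\textbf{Step 3: The main terms.}
Fix $\delta>0$, let $t\in[1+\delta,4]$, and let $\theta=\theta(t)$. All estimates in this step are uniform in $t$. By \eqref{eq:count2}, a property that $(\xi_1,\dots,\xi_n)$ has with probability $p$ holds for a fraction $O(p\sqrt n)$ of $\V_W$.

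The variable $\xi_1$ has an exponentially decaying tail, and $\Pr(\xi_1=1)$ is bounded away from $0$. So a fraction $e^{-\Omega(n^{1/4})}$ of $\V_W$ is not regular. As in Step 2, the profiles that are not regular therefore contribute $o((\rho(t)/n)^n)$ to $\Pi(t)$.

Every regular vector in $\V_W$ is a profile and satisfies $\|w\|_2^2\le n^{1/4}W$, so $\|w\|_2=O(n^{5/8})$. By Chebyshev's inequality applied to $\sum_i\xi_i^2$, all but a fraction $O(n^{-0.3})$ of $\V_W$ satisfies
\begin{align*}
\big|\,\|w\|_2^2-n(t^2+\sigma^2(t))\big|\le n^{0.9}.
\end{align*}
Since $n^{5/8-0.3}=o(\sqrt n)$, the average of $\|w\|_2$ over the regular vectors is asymptotic to $\sqrt{n(t^2+\sigma^2(t))}$. Hence
\begin{align}
\Pi(t)\sim\frac{\sqrt{n(t^2+\sigma^2(t))}}{\sqrt{2\pi}}\cdot\frac{(\rho(t)/n)^n}{\sqrt{2\pi n\sigma^2(t)}}=\kappa(t)\Big(\frac{\rho(t)}n\Big)^n,\label{eq:step3}
\end{align}
where \eqref{eq:step3} follows from Lemma~\ref{lem:sharp} and \eqref{eq:count2}.

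\textbf{Step 4: Conclusion.}
The function $\rho$ is continuous and $\rho(1)<\rho(2)$. So we can fix $\delta\in(0,\frac12)$ and $\gamma<1$ such that $\rho(t)\le\gamma\rho(2t)$ on $[1,1+\delta]$. Note that $\kappa\ge1/(2\pi)$.

By \eqref{eq:step2} and \eqref{eq:step3}, any term $\Pi(t)$ with $t\le1+\delta$ is $o(\Pi(2t))$. Likewise, by Lemma~\ref{lem:rho}(b), the boundedly many terms with $4t_n\le t\le t^*$ are $o(\Pi(2t_n))$. The terms in \eqref{eq:step1} are negligible because $\rho(t_n)>2$. The terms that remain are $\Pi(2t_n)$ and, if $t_n>1+\delta$, also $\Pi(t_n)$. These are given by \eqref{eq:step3}.

Finally, suppose $t_n\le1+\delta$. Since $t_n\ge1+1/n$, Lemma~\ref{lem:rho}(a) gives $\kappa(t_n)=O(\sqrt n)$. So $\kappa(t_n)\rho(t_n)^n=o(\rho(2t_n)^n)$, and the stated formula holds in this case too.
\end{proof}

\begin{corollary}\label{cor:flat}
For flat Dirichlet sources,
\begin{align*}
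nP_n^{1/n}=\max\{\rho(t_n),\rho(2t_n)\}+o(1),
\end{align*}
and this sequence does not converge. Conditioned on the Huffman code being competitively optimal, its longest codeword has length $\lfloor\log_2n\rfloor+1$ or $\lfloor\log_2n\rfloor+2$ with probability tending to $1$.
\end{corollary}

\begin{proof}
The formula follows from Theorem~\ref{thm:flat}, since $\kappa(t_n)$ and $\kappa(2t_n)$ lie between $1/(2\pi)$ and $O(\sqrt n)$. The function $\rho$ is real-analytic and nonconstant on $(1,\infty)$, so it takes each value at most countably often. Hence $\max\{\rho(t),\rho(2t)\}$ is not constant on $[1,2]$, and every point of $[1,2]$ is a limit point of $(t_n)$. The last assertion restates Step 4 above.
\end{proof}

Numerically, $\max\{\rho(t),\rho(2t)\}$ ranges from about $2.85$, near $t=1.24$, to about $3.10$, near $t=1.67$. The latter value is $2e\max_\lambda\lambda G(\lambda)$, in agreement with Theorem~\ref{thm:density}(ii).

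\section{Discussion}

Among the sources considered here, only the uniform ones escape the asymptotic converse to Cover's theorem. For all others, the decay of $P_n$ is governed by how much mass $\mu$ places on or near a geometric progression with ratio $2$. The scale $n^{-n}$ for densities comes from the volume $(2\lambda)^n/n!$ of the $\ell_1$ ball in Lemma~\ref{lem:ball}.

Our arguments involve codes only through the Kraft inequality, so they apply equally to uniquely decodable codes.

Two questions remain. For densities other than the exponential, we have identified the limit superior of $nP_n^{1/n}$ but not its full oscillation. Also, we have treated only binary codes. Over a $D$-ary alphabet, shortening a codeword costs $D-1$ times its Kraft weight. The pairing argument behind Lemma~\ref{lem:rows}(b) then fails for $D>2$, so the rates may be different.

\appendix
\section{Proofs of lemmas}

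\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
If a code is not complete, then one of its longest codewords can be shortened by one bit without violating the Kraft inequality. So the code is not competitively optimal. Now consider a complete code with profile $w$.

Suppose $U$ and $V$ are disjoint and $w(U)<w(V)$. Decrease the lengths on $U$ by $1$ and increase those on $V$ by $k$. The new Kraft sum is $1+(w(U)-(1-2^{-k})w(V))/W$, which is at most $1$ for large $k$. Since $n\ge2$, the new lengths are then positive. So some prefix code wins exactly on $U$ and loses exactly on $V$, and \eqref{eq:cone} is necessary.

Conversely, suppose a prefix code with lengths $l_i'$ wins exactly on $U\ne\varnothing$ and loses exactly on $V$. Its Kraft inequality gives
\begin{align*}
w(V)\ge w(U)+W\sum_{i\in V}2^{-l_i'}.
\end{align*}
Thus $V\ne\varnothing$ and $w(U)<w(V)$, so \eqref{eq:cone} is sufficient.

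If $x\in\Cone_w\cap\Cone_{w'}$ with $w\ne w'$, then each of the two codes has advantage zero over the other. This is a nontrivial linear equation in $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
By \eqref{eq:cone}, $w_i<w_j$ implies $x_i\le x_j$. If $w_i<w_j<w_k$, then $w_i+w_j<w_k$, so $x_k\ge x_i+x_j\ge2x_i$. This gives (a).

In each row, put the $\lfloor|R_a'|/2\rfloor$ symbols of $R_a'$ with the largest entries into $U$, and the same number of other symbols with the smallest entries into $V$. Then the sum in (b) equals $x(U)-x(V)$, and $w(U)=w(V)$. Applying \eqref{eq:cone} to $U$ and $V\cup\{i_*\}$ gives (b). Part (c) follows from (b), since $x_i\ge x_*$ and $m_a\ge x_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
Choose integers $K>\max I/\min I$ and $q\ge2$ with $|\ln(1\pm1/q)|\le\delta$, and let $N=2(qK+1)$. A crowded row has $qK+1$ entries that are at least its median, and $qK+1$ entries that are at most its median.

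Let $a<b$ be crowded rows, and let $h=u_b/u_a$. If $h>K$, then $K$ symbols of row $a$ weigh less than one symbol of row $b$. Then \eqref{eq:cone} gives $Km_a\le m_b$, contrary to the choice of $K$. So $h\le K$. Now use \eqref{eq:cone} to compare $q$ symbols of row $b$ with $qh-1$ symbols of row $a$, and with $qh+1$ symbols of row $a$. Choosing the symbols each time from the appropriate sides of the medians gives
\begin{align*}
(qh-1)m_a\le qm_b\le(qh+1)m_a.
\end{align*}
Hence $|m_b/(hm_a)-1|\le1/q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Rescale so that the smallest possible value of $\xi_1$ is $1$. The claim is clear if $\xi_1$ is constant. Otherwise, let $\ell$ be the greatest common divisor of the possible values of $\xi_1-1$. Gnedenko's local limit theorem~\cite[\S49]{GK} implies
\begin{align*}
\Pr(\xi_1+\dots+\xi_n=W)\sim\frac{\ell}{\sqrt{2\pi n\operatorname{Var}\xi_1}}
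\end{align*}
whenever $W\equiv n\pmod\ell$ and $W-nE\xi_1$ is bounded. For each large power $W$ of $2$, choose $n\equiv W\pmod\ell$ within $\ell$ of $W/E\xi_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
The entries of $x$ are positive. If $\varepsilon\in\{-1,0,1\}^n$ and $\varepsilon\cdot w<0$, then $\varepsilon\cdot v\le-1$. So $\varepsilon\cdot x\le-\lambda+\|x-\lambda v\|_1<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Write $\rho(t)=2e^{h(t)}/t$, where $h(t)=\inf_\theta(\theta t+\ln G(\theta))$. As an infimum of affine functions, $h$ is concave and upper semicontinuous on $[1,\infty)$. Since also $h\ge0=h(1)$, it is continuous.

(a) By the inequality of arithmetic and geometric means,
\begin{align*}
e^{2\theta}G(\theta)\ge\tfrac12e^\theta+\tfrac12e^\theta+1+e^{-2\theta}\ge2\sqrt2>e.
\end{align*}
So $h(2)>1$, and concavity gives $h(t)>t-1\ge\ln t$ on $(1,2]$. The variance bound is a rearrangement of $E[(\xi_1-1)(\xi_1-2)]\ge0$.

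(b) The mean at $\theta=\frac12$ is less than $2$, since
\begin{align*}
\sum_{j\ge0}(2^j-2)e^{-2^{j-1}}=-e^{-1/2}+2e^{-2}+6e^{-4}+14e^{-8}+\cdots<-0.6+0.4.
\end{align*}
So for $t\ge2$ and $\theta=\theta(t)$ we have $\theta<\frac12$, and $G(\theta)>G(\frac12)>1.1$. Using $G(\theta/2)=e^{-\theta/2}+G(\theta)$,
\begin{align*}
\rho(2t)\le\frac1te^{\theta t}G(\theta/2)\le\frac{\rho(t)}2\Big(1+\frac1{1.1}\Big)\le0.96\,\rho(t).
\end{align*}

(c) Take $\theta=1/t$. At most $1+\log_2t$ terms of $G(1/t)$ have $2^j<t$. The others sum to at most $G(1)<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We derive one inequality for each way of making a net weight of $1$, and then average. Write $n_a=|R_a|$.

Let $b_0,\dots,b_{r-1}$ be integers with $|b_a|\le n_a$ and $\sum_ab_au_a=1$. Consider the polytope of all $y\in[-1,1]^n$ with $y(R_a)=-b_a$ for every $a$. At a vertex, each row has at most one coordinate other than $\pm1$, and that coordinate is an integer. So every vertex lies in $\{-1,0,1\}^n$ and satisfies $y\cdot w=-1$. Hence $y\cdot x\le0$ on the whole polytope.

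In each row, let $s_i=1$ on the $\lfloor n_a/2\rfloor$ largest entries, $s_i=-1$ on the $\lfloor n_a/2\rfloor$ smallest, and $s_i=0$ on the middle entry if there is one. Then $\sum_{i\in R_a}s_ix_i=D_a$. The point with $y_i=(1-|b_a|/n_a)s_i-b_a/n_a$ for $i\in R_a$ lies in the polytope. Therefore
\begin{align}
\sum_{a:\,n_a\ge3}\Big(1-\frac{|b_a|}{n_a}\Big)D_a\le\sum_a\frac{b_a}{n_a}\,x(R_a),\label{eq:onestep}
\end{align}
where we have dropped the nonnegative terms with $n_a\le2$ from the left side.

If $w_i>1$, then the total weight of the symbols lighter than $i$ is positive. It is also divisible by $w_i$, because $W$ and all of the other weights are. So in nondecreasing order, each weight is at most one more than the sum of its predecessors. By induction, the subset sums of each initial segment include every integer from $0$ to the segment's total. In particular, some set of symbols lighter than $i$ has weight exactly $w_i-1$.

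Now construct sets $A_0,\dots,A_W$, starting with $A_0=\varnothing$. To obtain $A_j$ from $A_{j-1}$, insert a lightest symbol $i\notin A_{j-1}$, and remove a set of lighter symbols of total weight $w_i-1$. This is possible since all lighter symbols are in $A_{j-1}$. Then $w(A_j)=j$, so $A_W=[n]$. In all there are $W$ insertions, and hence at most $W$ removals.

For each $j\in\{1,\dots,W\}$, apply \eqref{eq:onestep} with $b_a=|A_j\cap R_a|-|A_{j-1}\cap R_a|$. Over these $W$ steps, the average of $b_a$ is $n_a/W$ and the average of $|b_a|$ is at most $2$. Averaging \eqref{eq:onestep} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
We bound the volume in \eqref{eq:volume}. In each row with $n_a=|R_a|\ge3$, choose a symbol whose entry attains the minimum defining $D_a$. There are at most $n^r$ possible choices. These symbols and the symbols of the smaller rows account for $k\le2r$ coordinates, each in $[0,1]$. Given their values, Lemma~\ref{lem:rigid} confines the other $n-k$ coordinates to a weighted $\ell_1$ ball of volume
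\begin{align*}
\frac{(2/W)^{n-k}}{(n-k)!}\prod_{a:\,n_a\ge3}\Big(\frac{n_a}{n_a-2}\Big)^{n_a-1}\le9^r\,\frac{(2/W)^{n-k}}{(n-k)!}.
\end{align*}
Here we used that $(m/(m-2))^{m-1}$ decreases for $m\ge3$. Since $2\le n\le W$,
\begin{align*}
\Pr(\mathbf X\in\Cone_w)\le(9n)^r\Big(\frac{nW}2\Big)^{2r}\Big(\frac2W\Big)^n\le W^{7r}\Big(\frac2W\Big)^n.
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
\textbf{Coordinates at a weighted median.}
For almost every $x$, the ratios $x_i/w_i$ are distinct. Given a symbol $k$, let $s_i\in\{-1,1\}$ be the sign of $x_i/w_i-x_k/w_k$ for $i\ne k$, and let $\tau=\sum_{i\ne k}s_iw_i$. As $k$ runs through the symbols in order of their ratios, the intervals $(\tau-w_k,\tau+w_k]$ partition $(-W,W]$. So exactly one $k$ satisfies
\begin{align}
-w_k\le\tau<w_k.\label{eq:admissible}
\end{align}
Call a pair $(k,s)$, with $s\in\{-1,1\}^{[n]\setminus\{k\}}$, \textit{admissible} if it satisfies \eqref{eq:admissible}. Up to a null set, the admissible pairs partition $\R^n$ into cells. On the cell of $(k,s)$ we use coordinates $\lambda$ and $d_i>0$, defined by
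\begin{align*}
x_k=\lambda w_k,\qquad x_i=\lambda w_i+s_id_i\quad(i\ne k).
\end{align*}
The Jacobian is $w_k$, and $x([n])=\lambda W+\sum_{i\ne k}s_id_i$.

\textbf{Lower bound.}
By Lemma~\ref{lem:ball}, the part of the cell with $\lambda>\sum_id_i$ lies in $\Cone_w$. Integrating $e^{-x([n])}$ first over $\lambda$ and then over $d$ shows that this part has probability
\begin{align*}
q(k,s)=\frac{w_k}W\prod_{i\ne k}\frac1{W+s_i}.
\end{align*}
Thus $\Pr(\mathbf X\in\Cone_w)\ge Q$, where $Q$ is the sum of $q(k,s)$ over the admissible pairs.

\textbf{Upper bound.}
Fix an admissible pair. Let $s^*$ be a most frequent sign on $R_0\setminus\{k\}$, and let $M$ be the set of symbols there with that sign. Let $m=|M|$ and $j=|\tau+s^*w_k+1|$. By regularity and \eqref{eq:admissible},
\begin{align*}
m\ge\frac{n^{3/4}-1}2,\qquad j\le2w_k\le2n^{1/4}.
\end{align*}
Start with $\varepsilon_k=s^*$ and $\varepsilon_i=s_i$ for $i\ne k$. By \eqref{eq:admissible}, this vector has $\varepsilon\cdot w+1=s^*j$. Then set $\varepsilon_i=0$ for the $j$ symbols of $M$ with the smallest $d_i$, and let $Y$ be the sum of these $j$ values of $d_i$. Now $\varepsilon\cdot w=-1$. So every $x\in\Cone_w$ in the cell satisfies $\varepsilon\cdot x\le0$, that is,
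\begin{align*}
\lambda\ge\sum_{i\ne k}d_i-Y.
\end{align*}
The integral of $e^{-x([n])}$ over this region equals $q(k,s)E[e^{WY}]$, where the $d_i$ are now independent exponential variables with rates $W+s_i$.

By R\'enyi's representation~\cite{Renyi}, the successive gaps between the order statistics of $m$ independent exponential variables of rate one, starting from $0$, are independent and exponential with rates $m,m-1,\dots,1$. So with independent exponential variables $E_a$ of rate one, $WY$ has the distribution of
\begin{align*}
\frac W{W+s^*}\sum_{a=1}^j\frac{j-a+1}{m-a+1}E_a\le\frac{2j}m\sum_{a=1}^jE_a.
\end{align*}
Hence $E[e^{WY}]\le(1-2j/m)^{-j}=1+O(n^{-1/4})$. Summing over the cells gives
\begin{align}
\Pr(\mathbf X\in\Cone_w)=(1+O(n^{-1/4}))\,Q.\label{eq:squeeze}
\end{align}

\textbf{Evaluation of $Q$.}
Let $S_1,\dots,S_n$ be independent signs with $\Pr(S_i=s)=(W-s)/(2W)$, and let $Z=\sum_iw_iS_i$. Then $ES_i=-1/W$, $\operatorname{Var}S_i=1-W^{-2}$, and $EZ=-1$. Let $p_k$ be the probability that $(k,(S_i)_{i\ne k})$ is admissible. Since $1/(W+s)=(W-s)/(W^2-1)$,
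\begin{align*}
Q=\frac1W\Big(\frac{2W}{W^2-1}\Big)^{n-1}\sum_kw_kp_k.
\end{align*}
With the convention $\sgn0=1$, condition \eqref{eq:admissible} says exactly that changing $S_k$ changes $\sgn Z$. We now use the standard relation between influences and correlations for monotone Boolean functions (e.g.,~\cite{OD}). Given the other signs, $\sgn Z$ equals $S_k$ if \eqref{eq:admissible} holds, and is constant otherwise. So $\operatorname{Cov}(S_k,\sgn Z)=(1-W^{-2})p_k$. Since $Z$ is an integer,
\begin{align*}
(1-W^{-2})\sum_kw_kp_k=E[(Z+1)\sgn Z]=E|Z+1|.
\end{align*}
Therefore
\begin{align}
Q=\frac12\Big(\frac{2W}{W^2-1}\Big)^nE|Z+1|.\label{eq:Q}
\end{align}
The variable $Z+1$ is a sum of independent centered terms, each bounded by $2n^{1/4}$. Its variance is $(1-W^{-2})\|w\|_2^2\ge n/2$. By the Lindeberg central limit theorem, $(Z+1)/\|w\|_2$ converges to a standard normal variable along every sequence of regular profiles with $n\to\infty$. Its second moment is at most $1$, so it is uniformly integrable. Hence $E|Z+1|\sim\sqrt{2/\pi}\,\|w\|_2$ uniformly. Finally, $(1-W^{-2})^{-n}\to1$ since $W\ge n$. The lemma follows from \eqref{eq:squeeze} and \eqref{eq:Q}.
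\end{proof}

\end{document}
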